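\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Db}{\mathbf{D}^b}
\newcommand{\Dq}{\mathbf{D}_{qc}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}
\title[On generating collections of line bundles]{On generating collections of line bundles on products of projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that whether a collection of line bundles generates the derived category of a product of projective spaces depends only on the cyclic order of its degrees in each factor. When these degrees are distinct, we give a combinatorial criterion which is necessary and sufficient. We also prove, for all $n$, that every exceptional collection of line bundles of maximal length on $\PP^1\times\PP^1\times\PP^n$ is full. This was known for $n=1$ by a computer search.
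\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Line bundles are the most accessible generators of derived categories of coherent sheaves. Orlov \cite{Or} proved that $n+1$ consecutive powers of a very ample line bundle generate the derived category of a smooth projective $n$-fold. Hanlon, Hicks and Lazarev \cite{HHL} proved that the Bondal--Thomsen collection generates on a smooth toric variety. Ito and Olander \cite{IO} characterized the line bundles whose powers, taken all together, generate. Still, it is hard to tell whether a given finite collection generates.

\smallskip

This is so even for exceptional collections whose length is the rank of the Grothendieck group. Krah \cite{Kr} found such a collection of line bundles on a rational surface which is not full. On the other hand, fullness holds for strong collections on Fano toric Deligne--Mumford stacks of Picard rank at most two \cite{BW}. It holds for all collections on smooth projective toric varieties of Picard rank two \cite{AW} and on point-hyperplane incidence varieties \cite{AHW,Ya}. Altmann and Altmann \cite{AA} took up the question for products of projective spaces, where it had also arisen in \cite{Mi}, and settled it for $(\PP^1)^3$ with the help of a computer. To our knowledge, no other product with three or more factors has been settled. We consider their question together with the more general one behind it.

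\begin{problem}\label{problem}
Let $X=\PP^{n_1}\times\cdots\times\PP^{n_r}$.
\begin{enumerate}
\item Which collections of line bundles generate the derived category of $X$?
\item Is every exceptional collection of line bundles of maximal length on $X$ full?
\end{enumerate}
\end{problem}

We prove that the answer to (1) depends only on the cyclic order of the degrees in each factor (Theorem \ref{main1}). We then answer (1) on every $X$ for collections whose degrees are distinct in each factor (Theorem \ref{main2}), and on $\PP^1\times\PP^1$ for all collections (Corollary \ref{quadric}). An asymptotic form of the criterion holds on every smooth projective variety (Theorem \ref{asymptotic}). Finally, we answer (2) affirmatively for $\PP^1\times\PP^1\times\PP^n$, for all $n$ and without a computer (Theorem \ref{main3}). Neither part of Problem \ref{problem} is solved here in full generality.

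\smallskip

Section \ref{overview} collects background and a test for non-generation. Section \ref{order} treats changes of degrees, and Section \ref{general} treats collections with distinct degrees. Section \ref{three} is devoted to $\PP^1\times\PP^1\times\PP^n$. In Section \ref{comments} we describe what remains open.

\section{Generation and exceptional collections of line bundles}\label{overview}

Varieties are smooth, connected, projective over $\mathbb C$ and of positive dimension. Functors are derived. We write $\Db(X)$ for the bounded derived category of coherent sheaves, $\Dq(X)$ for the unbounded derived category of quasi-coherent sheaves, and $\Ext^t(E,F)=\Hom(E,F[t])$.

\begin{definition}
For a set $\TT$ of objects of $\Db(X)$, let $\langle\TT\rangle$ be the smallest full triangulated subcategory which contains $\TT$ and is closed under direct summands. We say that $\TT$ generates if $\langle\TT\rangle=\Db(X)$.
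\end{definition}

The triangulated hull of an exceptional collection is admissible, hence closed under summands. So an exceptional collection generates exactly when it is full.

\begin{proposition}\label{neeman}
An object $E\in\Db(X)$ lies in $\langle\TT\rangle$ if and only if $\Ext^*(E,K)=0$ for every $K\in\Dq(X)$ such that $\Ext^*(T,K)=0$ for all $T\in\TT$.
\end{proposition}
\begin{proof}
This is Bousfield localization together with the description of compact objects in a compactly generated subcategory. See \cite[Sections 1 and 2]{Ne}.
\end{proof}

The next lemma is a form of a familiar principle: objects with only positive degree extensions between them behave like simple modules. Related arguments underlie Kuznetsov's pseudoheight \cite{Ku} and the work of Elagin and Lunts on curves \cite{EL}.

\begin{lemma}\label{simple}
Let $S_1,\ldots,S_m$ and $G\neq0$ be objects of $\Db(X)$. Assume that
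\begin{enumerate}
\item $\Ext^t(S_i,S_j)=0$ for $t\leq0$, except that $\Hom(S_i,S_i)=\mathbb C$;
\item $\Ext^t(S_i,G)=0$ for $t<0$;
\item $\Ext^t(G,S_i)=0$ for $t\leq0$.
\end{enumerate}
Then $G\notin\langle S_1,\ldots,S_m\rangle$.
\end{lemma}
\begin{proof}
Put $G_0=G$, and let $G_{s+1}$ be the cone of the evaluation map
$$P_s=\bigoplus_{i,t}\Ext^t(S_i,G_s)\otimes S_i[-t]\longrightarrow G_s.$$
Suppose that $\Ext^{<0}(S_i,G_s)=0$ for all $i$, as is true for $s=0$. Then only $t\geq0$ occurs in $P_s$. By (1), we have $\Ext^{<0}(S_i,P_s)=0$, and $\Hom(S_i,P_s)\to\Hom(S_i,G_s)$ is bijective. Hence $\Ext^{<0}(S_i,G_{s+1})=0$, and the supposition holds for all $s$. Now (3) gives $\Hom(G,P_s)=0$. So all maps $\Hom(G,G_s)\to\Hom(G,G_{s+1})$ are injective.

Call a morphism a ghost if it induces zero on every $\Ext^*(S_i,-)$. Consider the objects $E$ for which there is an $s$ such that every composite of $s$ ghosts induces zero on $\Ext^*(E,-)$. They include the $S_i$ and are closed under shifts, cones and summands. The maps $G_s\to G_{s+1}$ are ghosts, and their composites never kill $\mathrm{id}_G$. Therefore $G$ is not such an object.
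\end{proof}

On $X=\PP^{n_1}\times\cdots\times\PP^{n_r}$ we identify $u\in\ZZ^r$ with the line bundle $\OO(u)$. By the K\"unneth formula, $\Ext^*(\OO(u),\OO(v))$ is concentrated in degree
\begin{equation}\label{q}
q(u,v)=\sum_{k:\ v_k<u_k}n_k .
\end{equation}
It vanishes exactly when $1\leq u_k-v_k\leq n_k$ for some $k$. So a sequence in $\ZZ^r$ is an exceptional collection if and only if, whenever $u$ precedes $v$,
\begin{equation}\label{star}
1\leq v_k-u_k\leq n_k\quad\text{for some }k.
\end{equation}
Its elements then have distinct images in $\prod_k\ZZ/(n_k+1)$. It has \emph{maximal length} if every residue occurs.

\begin{proposition}\label{ranktwo}
On a product of two projective spaces, every exceptional collection of line bundles of maximal length is full.
\end{proposition}
\begin{proof}
See \cite{AW}.
\end{proof}

\begin{remark}\label{rotation}
Removing the first element $u$ of an exceptional collection and appending $u+(n_1+1,\ldots,n_r+1)$ is called a rotation. By Serre duality the result is exceptional, and it is full if and only if the original collection is full.
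\end{remark}

\section{Changing the degrees}\label{order}

In this section we show that generation on $X=\PP^{n_1}\times\cdots\times\PP^{n_r}$ is a property of cyclic orders.

\begin{definition}
Let $C\subset\ZZ$ be finite. An injection $\varphi\colon C\to\ZZ$ is cyclically monotone if it preserves the cyclic order of every triple. Equivalently, $C=C_-\sqcup C_+$ with $C_-<C_+$, the map $\varphi$ is increasing on each part, and $\varphi(C_+)<\varphi(C_-)$. Either part may be empty.
\end{definition}

{\bf Main idea.} We construct a functor on $\PP^n$ which sends $\OO(c)$ to a sum of shifts of $\OO(\varphi(c))$ for every $c\in C$. In general the Grothendieck group forbids finite sums, so we allow infinite ones. The requirement says that the kernel of the functor is orthogonal to certain line bundles on $\PP^n\times\PP^n$. Lemma \ref{simple} shows that there is room for such a kernel.

\begin{lemma}\label{room}
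Let $\varphi\colon C\to\ZZ$ be cyclically monotone. On $\PP^n\times\PP^n$ put $L_{c,j}=\OO(-c,\varphi(c)+j)$. Then for every $a\in C$,
$$L_{a,0}\notin\langle L_{c,j}\mid c\in C,\ 1\leq j\leq n\rangle.$$
\end{lemma}
\begin{proof}
Let $\varepsilon$ be $1$ on $C_-$ and $0$ on $C_+$. For $0\leq j\leq n$ put $S_{c,j}=L_{c,j}[-j-n\varepsilon(c)]$. Suppose that $\Ext^t(S_{c,j},S_{c',j'})\neq0$ and $(c,j)\neq(c',j')$. By \eqref{q},
$$t=\kappa+\delta+j'-j,\qquad \kappa=\delta'+n\bigl(\varepsilon(c')-\varepsilon(c)\bigr).$$
Here $\delta'=n$ if $c<c'$, and $\delta=n$ if $\varphi(c')+j'<\varphi(c)+j$. Otherwise these numbers are zero.

If $c=c'$, then nonvanishing forces $j'>j$, and $t=j'-j\geq1$.

If $\varphi(c')>\varphi(c)$, then either $c<c'$ lie in the same part, or $c\in C_+$ and $c'\in C_-$. In both cases $\kappa=n$, so $t\geq n+j'-j$.

If $\varphi(c')<\varphi(c)$, then either $c'<c$ lie in the same part, or $c\in C_-$ and $c'\in C_+$. In both cases $\kappa=0$. For $\delta=n$ we get $t=n+j'-j$. For $\delta=0$ we get $t=j'-j\geq\varphi(c)-\varphi(c')\geq1$.

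Thus $t\geq0$ always, and $t\geq1$ when $j'\geq1$. So Lemma \ref{simple} applies to $G=S_{a,0}$ and the objects $S_{c,j}$ with $j\geq1$.
\end{proof}

\begin{lemma}\label{kernel}
In the situation of Lemma \ref{room}, there is $K\in\Dq(\PP^n\times\PP^n)$ such that the functor $\Phi(E)=p_{2*}(p_1^*E\otimes K)$ satisfies
$$\Phi(\OO(c))\cong V_c\otimes\OO(\varphi(c))\quad\text{for all }c\in C,$$
where the $V_c$ are graded vector spaces and $V_a\neq0$.
\end{lemma}
\begin{proof}
By Lemma \ref{room} and Proposition \ref{neeman}, there is $K$ with $\Ext^*(L_{a,0},K)\neq0$ and $\Ext^*(L_{c,j},K)=0$ for all $c\in C$ and $1\leq j\leq n$. Put $V_c=\Ext^*(L_{c,0},K)$. We have
$$\Ext^*\bigl(\OO(\varphi(c)+j),\Phi(\OO(c))\bigr)=\Ext^*(L_{c,j},K).$$
Hence the cone of the evaluation map $V_c\otimes\OO(\varphi(c))\to\Phi(\OO(c))$ is right orthogonal to $\OO(\varphi(c)+j)$ for $0\leq j\leq n$. These line bundles generate, so the cone is zero.
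\end{proof}

\begin{theorem}\label{main1}
Let $\varphi_k\colon C_k\to\ZZ$ be cyclically monotone for $k=1,\ldots,r$, and let $\varphi$ be the product map on $C=C_1\times\cdots\times C_r$. Let $\TT\subseteq C$.
\begin{enumerate}
\item For $u\in C$, we have $\OO(u)\in\langle\TT\rangle$ if and only if $\OO(\varphi(u))\in\langle\varphi(\TT)\rangle$.
\item The collection $\TT$ generates $\Db(X)$ if and only if $\varphi(\TT)$ does.
\end{enumerate}
\end{theorem}
\begin{proof}
The maps $\varphi_k^{-1}$ are cyclically monotone, so it suffices to prove the forward implications.

(1) We may change one coordinate at a time. So let $X=Y\times\PP^n$, and let $\varphi$ change only the last coordinate. Take $K$ from Lemma \ref{kernel} for the map $\varphi_r$ and $a=u_r$. Its pullback to $Y\times\PP^n\times\PP^n$ defines an exact functor $\Phi_Y\colon\Db(X)\to\Dq(X)$. By base change and the projection formula,
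$$\Phi_Y(\OO(v))\cong V_{v_r}\otimes\OO(\varphi(v))\quad\text{for all }v\in C.$$
Let $\OO(u)\in\langle\TT\rangle$, and let $K'\in\Dq(X)$ be right orthogonal to $\varphi(\TT)$. The functor $\Ext^*(\Phi_Y(-),K')$ vanishes on $\TT$, hence on $\OO(u)$. Since $V_{u_r}\neq0$, we get $\Ext^*(\OO(\varphi(u)),K')=0$. Proposition \ref{neeman} gives the claim.

(2) Suppose first that the $\varphi_k$ are increasing. Extend each of them so that it sends $n_k+1$ consecutive large integers to consecutive large integers. If $\TT$ generates, then by (1) the category $\langle\varphi(\TT)\rangle$ contains a product of Beilinson collections. So it equals $\Db(X)$.

This case allows us to make the degrees of any collection consecutive, which has two consequences. A generating collection takes at least $n_k+1$ values in the $k$-th coordinate. Also, a product of sets of sizes at least $n_k+1$ generates. Now let the $\varphi_k$ be arbitrary, and let $\TT$ generate. Then $|C_k|\geq n_k+1$ for all $k$, so $\varphi(C)$ generates. By (1), $\varphi(C)$ lies in $\langle\varphi(\TT)\rangle$.
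\end{proof}

\begin{remark}\label{lines}
In particular, if $\langle\TT\rangle$ contains $n_k+1$ distinct points of a line parallel to the $k$-th axis, then it contains the whole line. This case also follows from the existence of pure resolutions \cite{ES}.
\end{remark}

\begin{corollary}\label{finite}
Put $N=\prod_k(n_k+1)$. To answer Problem \ref{problem}(2) for $X$, it suffices to consider the finitely many collections whose $k$-th degrees lie in $[0,(n_k+1)N]$ for every $k$.
\end{corollary}
\begin{proof}
In the $k$-th coordinate, shorten to $n_k+1$ every longer gap between successive degrees, and translate. This preserves \eqref{star}. By Theorem \ref{main1}, it does not affect fullness.
\end{proof}

\section{The case of distinct degrees}\label{general}

We first work on an arbitrary variety $X$ of dimension $n$, and then return to products.

\begin{definition}
A line bundle $L$ is $q$-ample if, for every coherent sheaf $F$, we have $H^t(X,F\otimes L^N)=0$ for $t>q$ and $N\gg0$; see \cite{To}. For $0\leq q\leq n$, we say that $L$ has index $q$ if $L$ is $q$-ample and $L^{-1}$ is $(n-q)$-ample.
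\end{definition}

\begin{definition}
Let integers $q_{ij}$ be given for distinct elements $i,j$ of a finite set. A short cycle is a sequence of distinct elements $i_1,\ldots,i_m$ with $m\geq2$ and
$$q_{i_1i_2}+\cdots+q_{i_{m-1}i_m}+q_{i_mi_1}<m.$$
\end{definition}

{\bf Main idea.} The cone of the evaluation map of a line bundle moves an object one degree to the left. Passing to the next line bundle loses at most the degree of the $\Ext$ group between the two. Along a short cycle the gains exceed the losses. Repeating the cycle therefore moves a generator so far to the left that it splits off. If there is no short cycle, Lemma \ref{simple} applies.

\begin{proposition}\label{necessary}
Let $\{L_i\}$ be a finite collection of line bundles. For $i\neq j$, let $q_{ij}\leq n$ be integers such that $\Ext^t(L_i,L_j)=0$ for $t<q_{ij}$. If there is no short cycle, then the collection does not generate.
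\end{proposition}
\begin{proof}
Give the arrow $i\to j$ the weight $q_{ij}-1$. No cycle has negative weight, so there is a least weight $h_i$ of a path starting at $i$, the empty path being allowed. Then $q_{ij}+h_j-h_i\geq1$. After adding a constant, we may assume that $\max_i h_i=0$. It follows that $1-n\leq h_i\leq0$ for all $i$.

Put $S_i=L_i[-h_i]$, and let $G$ be the structure sheaf of a point. For $i\neq j$, the space $\Ext^*(S_i,S_j)$ lies in degrees at least $q_{ij}+h_j-h_i\geq1$. The space $\Ext^*(S_i,G)$ lies in degree $-h_i\geq0$, and $\Ext^*(G,S_i)$ lies in degree $n+h_i\geq1$. By Lemma \ref{simple}, the $L_i$ do not generate $G$.
\end{proof}

The next proof uses products of ideals of diagonals, a device known from the study of Koszul rings \cite{IM}.

\begin{proposition}\label{sufficient}
Let $L_1,\ldots,L_m$ be line bundles, and put $L_{m+1}=L_1$. Assume that $L_{i+1}\otimes L_i^{-1}$ is $q_i$-ample, where $q_i\geq0$ and $q_1+\cdots+q_m<m$. Then $L_1^N,\ldots,L_m^N$ generate for all $N\gg0$.
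\end{proposition}
\begin{proof}
By \cite[Theorem 4]{Or}, some vector bundle $G$ generates $\Db(X)$. Let $\mathcal I$ be the ideal sheaf of the diagonal. For a line bundle $M$, the cone of $\mathrm{RHom}(M,E)\otimes M\to E$ is
$$T_M(E)=p_{2*}\bigl(p_1^*(E\otimes M^{-1})\otimes\mathcal I\otimes p_2^*M\bigr)[1].$$
Let $M_1,\ldots,M_s$ be the sequence $L_m^N,\ldots,L_1^N$ repeated $2n+1$ times, so that $s=(2n+1)m$. Put $G'=T_{M_s}\cdots T_{M_1}(G)$. The cone of the natural map $G\to G'$ lies in $\langle L_1^N,\ldots,L_m^N\rangle$. If this map is zero, then $G[1]$ is a summand of its cone, and we are done.

By base change and the projection formula,
$$\Hom(G,G')=H^s(X^{s+1},\mathcal G\otimes\mathcal M),$$
where
\begin{align*}
\mathcal G&=p_0^*G\otimes p_{01}^*\mathcal I\otimes\cdots\otimes p_{s-1,s}^*\mathcal I\otimes p_s^*G^\vee,\\
\mathcal M&=M_1^{-1}\boxtimes M_1M_2^{-1}\boxtimes\cdots\boxtimes M_{s-1}M_s^{-1}\boxtimes M_s.
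\end{align*}
The object $\mathcal G$ does not depend on $N$ and lies in degrees $\leq0$. Represent it by a complex $\mathcal G^\bullet$ in degrees $\leq0$ whose terms are finite sums of external products of line bundles. It suffices to show that $H^{s+j}(\mathcal G^{-j}\otimes\mathcal M)=0$ for all $j\geq0$. For dimension reasons only finitely many $j$ matter. For those $j$ and $N\gg0$, the K\"unneth formula shows that $\mathcal G^{-j}\otimes\mathcal M$ has no cohomology above degree
$$2n+(2n+1)(q_1+\cdots+q_m)\leq2n+(2n+1)(m-1)=s-1.$$
Hence $\Hom(G,G')=0$.
\end{proof}

\begin{theorem}\label{asymptotic}
Let $\{L_i\}$ be a finite collection of line bundles such that $L_j\otimes L_i^{-1}$ has index $q_{ij}$ for all $i\neq j$. For $N\gg0$, the collection $\{L_i^N\}$ generates $\Db(X)$ if and only if there is a short cycle.
\end{theorem}
\begin{proof}
By Serre duality, $\Ext^t(L_i^N,L_j^N)=0$ for $t<q_{ij}$ and $N\gg0$. Now apply Propositions \ref{necessary} and \ref{sufficient}.
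\end{proof}

\begin{remark}
By the Andreotti--Grauert theorem \cite{AG}, a line bundle has index $q$ if it has a metric whose curvature is everywhere nondegenerate with $q$ negative eigenvalues. So Theorem \ref{asymptotic} covers collections with nondegenerate differences on abelian varieties, and collections whose differences are regular weights on complete flag varieties.
\end{remark}

On a product of projective spaces, no passage to powers is needed.

\begin{theorem}\label{main2}
Let $\TT\subset\ZZ^r$ be a finite collection of line bundles on $X=\PP^{n_1}\times\cdots\times\PP^{n_r}$. Define short cycles by the numbers $q(u,v)$ of \eqref{q}.
\begin{enumerate}
\item If $\TT$ generates, then it contains a short cycle.
\item If $\TT$ contains a short cycle in which cyclically consecutive elements differ in every coordinate, then $\TT$ generates.
\end{enumerate}
In particular, a collection whose degrees are distinct in each factor generates if and only if it contains a short cycle.
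\end{theorem}
\begin{proof}
Part (1) is Proposition \ref{necessary}. If $u$ and $v$ differ in every coordinate, then $\OO(v-u)$ is $q(u,v)$-ample. To see this, resolve a coherent sheaf by sums of line bundles and use \eqref{q}. So in (2) the dilated collection $N\TT$ generates for $N\gg0$, by Proposition \ref{sufficient}. Multiplication by $N$ is increasing, so $\TT$ generates by Theorem \ref{main1}.
\end{proof}

\begin{corollary}\label{quadric}
A finite collection $\TT\subset\ZZ^2$ fails to generate $\Db(\PP^1\times\PP^1)$ exactly in the following cases:
\begin{enumerate}
\item $\TT$ lies in the union of one vertical and one horizontal line;
\item $\TT=\{(c,-\varphi(c))\mid c\in C\}$ for a cyclically monotone map $\varphi$.
\end{enumerate}
\end{corollary}
\begin{proof}
In case (1), if the lines meet at $(a,b)$, then $\OO(a-1,b-1)$ is right orthogonal to $\TT$. In case (2), Theorem \ref{main1} reduces us to $\{(c,-c)\mid c\in C\}$. There all $q(u,v)$ equal $1$, so there is no short cycle.

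Suppose that neither case holds. If two points of $\TT$ lie on a horizontal line, then $\langle\TT\rangle$ contains this line by Remark \ref{lines}. It then contains the vertical lines through the remaining points. There are at least two such lines, so $\TT$ generates. Two points on a vertical line are treated in the same way. Otherwise the degrees are distinct in each factor, and some three points have the same cyclic order in both coordinates. These form a short cycle.
\end{proof}

\begin{example}
The three line bundles $\OO(1,0)$, $\OO(2,1)$, $\OO(0,2)$ generate $\Db(\PP^1\times\PP^1)$. The classes of $\OO$, $\OO(1,-1)$, $\OO(2,-3)$, $\OO(3,-8)$ form a $\ZZ$-basis of the Grothendieck group, but these four line bundles do not generate.
\end{example}

\section{The case of $\PP^1\times\PP^1\times\PP^n$}\label{three}

In this section $\TT$ is an exceptional collection of line bundles of maximal length on $\PP^1\times\PP^1\times\PP^n$. From the two preceding sections we only use Remark \ref{lines}.

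\smallskip

{\bf Notation.} We put $p=n+1$, call the coordinates $x,y,z$, and write $u\prec v$ if $u$ precedes $v$. Condition \eqref{star} then says that $x(v)=x(u)+1$, or $y(v)=y(u)+1$, or $0<z(v)-z(u)<p$.

We divide $\TT$ into four \emph{columns} $A,B,C,D$, on which $(x,y)$ is congruent modulo $2$ to $(0,0)$, $(0,1)$, $(1,0)$, $(1,1)$ respectively. By \eqref{star}, the values of $z$ on a column are $p$ consecutive integers, and they increase along $\prec$. We call them the \emph{range} of the column. We write $A_j$ for the element of $A$ with $z\equiv j$ modulo $p$, and similarly $B_j,C_j,D_j$.

A point or a line is \emph{generated} if it lies in $\langle\TT\rangle$. The symbol $(*,b,c)$ denotes the line $y=b$, $z=c$, and similarly for the other directions.

\smallskip

{\bf Main idea.} We try to sort $\TT$ by $z$ and to shrink it by rotations. If this is blocked, then after rotating, the first and last elements are far apart in $z$. They confine the other elements to a few lines. Along these lines we move half of $\TT$ into one plane, and this forces fullness.

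\begin{lemma}\label{plane}
Let $a\in\ZZ$. If $(a,y(u),z(u))$ is generated for every $u\in\TT$ with $x(u)\equiv a$ modulo $2$, then $\TT$ is full. The same holds with $x$ and $y$ exchanged.
\end{lemma}
\begin{proof}
The elements with a given parity of $x$ project to an exceptional collection of maximal length on $\PP^1\times\PP^n$, which is full by Proposition \ref{ranktwo}. So the plane $x=a$ is generated. By Remark \ref{lines}, the lines in direction $x$ through the elements of the other parity are generated. Applying Proposition \ref{ranktwo} to that parity, we get every plane $x=\mathrm{const}$.
\end{proof}

\begin{lemma}\label{square}
For each $j$, at least one of the following equalities holds:
$$x(A_j)=x(B_j),\quad x(C_j)=x(D_j),\quad y(A_j)=y(C_j),\quad y(B_j)=y(D_j).$$
\end{lemma}
\begin{proof}
Otherwise the four values of $x$ are distinct, and so are the four values of $y$. Each of the six pairs differs by $1$ in $x$ or in $y$, and each coordinate accounts for at most three pairs. So each coordinate accounts for exactly three, and no pair is counted twice. It follows that both coordinates run through four consecutive values in the order $\prec$. Then they account for the same three pairs, a contradiction.
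\end{proof}

In the next lemma, the shrinking by rotations is that of \cite{BW}, and its combination with sorting follows \cite[Section 3]{Ya}.

\begin{lemma}\label{normal}
If $\TT$ is not full, then there is a non-full exceptional collection of maximal length with first element $(0,0,0)$ and last element $(1,b,c)$, where $b\neq3$ and $c\geq2p$.
\end{lemma}
\begin{proof}
Consider all exceptional collections obtained from $\TT$ by rotations and reorderings. None of them is full. Suppose that in all of them, consecutive elements $u\prec v$ with $z(v)<z(u)$ can be transposed. Then we can sort by $z$. As long as the extreme values of $z$ differ by at least $p$, we rotate and sort again. This increases the sum of the values of $z$ without increasing their maximum, so it terminates. At the end, each of $p$ consecutive planes $z=\mathrm{const}$ contains four elements. These planes are generated by Proposition \ref{ranktwo}, so the collection is full, a contradiction.

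Hence we find consecutive $u\prec v$ which cannot be transposed, with $v-u=(s,t,w)$ and $w<0$. Then $w\leq-p$, and neither $s$ nor $t$ equals $-1$. One of $s,t$ equals $1$, and by symmetry we take $s=1$. Rotate until $v$ is first and $u+(2,2,p)$ is last. Their difference is $(1,2-t,p-w)$. A translation finishes the proof.
\end{proof}

From now on, $\TT$ has first element $0$ and last element $l=(1,b,c)$, with $b\neq3$ and $c\geq2p$. Put $I=[1,n]$ and $J=[c-n,c-1]$. Note that $I<p<J$. Comparison with the first and last elements gives
\begin{align}
x(u)=1,\ \text{ or }\ y(u)=1,\ \text{ or }\ z(u)\in I&\qquad\text{for }u\neq0,\label{F}\\
x(u)=0,\ \text{ or }\ y(u)=b-1,\ \text{ or }\ z(u)\in J&\qquad\text{for }u\neq l.\label{L}
\end{align}
The map $u\mapsto l-u$, with the order reversed, is induced by an anti-equivalence. It produces a collection of the same kind, and it exchanges \eqref{F} with \eqref{L}. We refer to it as \emph{duality}.

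\begin{proposition}\label{btwo}
If $b=2$, then $\TT$ is full.
\end{proposition}
\begin{proof}
By \eqref{F} and \eqref{L}, an element other than $0,l$ with $y\neq1$ has either $x=0$ and $z\in I$, or $x=1$ and $z\in J$. Let $u$ have odd $y(u)\neq1$. Let $u'$ be the element with even $y$ and the same residues of $x$ and $z$. These residues show that $u'\neq0,l$. So $u$ and $u'$ have the same $x$ and $z$, and the line through them is generated. Lemma \ref{plane} applies to the plane $y=1$.
\end{proof}

\begin{proposition}\label{beven}
If $b$ is even and $b\neq2$, then $\TT$ is full.
\end{proposition}
\begin{proof}
By \eqref{F} and \eqref{L}, the column $A$ has $x=0$ and range $[0,n]$. The column $C$ has $x=1$ and range $[c-n,c]$. Call an element of $B$ with $x\neq0$, or of $D$ with $x\neq1$, \emph{displaced}. A displaced element has either $y=b-1$ and $z\in I$, or $y=1$ and $z\in J$. Since $I\cup J$ does not contain $p$ consecutive integers, neither column is entirely displaced.

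\smallskip

{\bf Step 1.} Suppose that $z(B_j)=z(D_j)=j\in I$. We claim that the lines $(0,*,j)$ and $(*,b-1,j)$ are generated. The first contains $A_j$. By \eqref{L}, the second contains $D_j$, and one of them contains $B_j$. That line is generated. It contains the common point $(0,b-1,j)$, which differs from $A_j$ and $D_j$, so the other line is generated too.

By this claim and its dual, the line in direction $x$ through a displaced element is generated whenever its $z$ lies in the ranges of both $B$ and $D$. In view of Lemma \ref{plane}, we may therefore assume that each of $B,D$ has a displaced element outside the range of the other.

One of $B,D$ then has the lower range, and the other has the upper range. Let $U^-$ and $U^+$ consist of the elements of the lower and the upper column, respectively, which lie outside the range of the other column.

\smallskip

{\bf Step 2.} We show that $U^-$ precedes $U^+$. Let $v_0$ be the first element of the lower column, and let $u_0$ be the last element of the upper column. For $v\in U^-$ and $u\in U^+$, the pairs $(v_0,u)$ and $(v,u_0)$ differ by at least $p$ in $z$ and by an even number in $y$. So each of them differs by $1$ in $x$ and is ordered by $x$.

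Suppose that $u\prec v$. Then $x(v)=x(u)+1$. If both $v_0\prec u$ and $v\prec u_0$, then $x(u_0)-x(v_0)=3$, which is impossible. If $u\prec v_0$, then $u$ precedes the whole lower column and has larger $z$, so $x$ is constant on that column. Likewise, if $u_0\prec v$, then $x$ is constant on the upper column. Both are impossible, as each column has displaced and non-displaced elements.

It follows that $x$ takes a constant value $\mu$ on $U^-$ and the value $\mu+1$ on $U^+$. Hence all elements of $U^-\cup U^+$ are displaced. In particular, the two ranges overlap and $z(U^+)=z(U^-)+p$. So for each $i\in z(U^-)$ we have $i\in I$ and $i+p\in J$, and the pair $\{B_i,D_i\}$ consists of
$$v=(\mu,b-1,i)\ \prec\ u=(\mu+1,1,i+p).$$

\smallskip

{\bf Step 3.} For such an $i$, Lemma \ref{square} leaves only $y(A_i)=y(C_i)$. This common value is adjacent to both $b-1$ and $1$. So either $b=0$ and it equals $0$, or $b=4$ and it equals $2$.

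In the second case, let $v',u'\in\{A_i,C_i\}$ have the same parity of $x$ as $v,u$ respectively. Then $v'\prec v\prec u\prec u'$. Condition \eqref{star} for the pairs $(v',u')$ and $(v,u')$ gives $x(v)=x(v')$. This is impossible, since $v$ is displaced. Hence $b=0$, and $y(A_i)=y(C_i)=0$ for all $i\in z(U^-)$.

\smallskip

{\bf Step 4.} We apply Lemma \ref{plane} to the plane $y=0$. By duality it suffices to treat the column $A$. Let $A_j=(0,y,j)$ with $y\neq0$. Then $j\in I\setminus z(U^-)$. So $z(B_j)=z(D_j)$, and this number lies strictly between $i$ and $i+p$ for any $i\in z(U^-)$. If it equals $j$, then $(0,0,j)$ is generated by Step 1.

Otherwise it equals $j+p$, and $j<i$. By \eqref{F} we have $y(B_j)=1$, so $y=2$ and $B_j\prec A_j\prec A_i$. But $A_i-B_j$ has even first coordinate and negative second and third coordinates, which contradicts \eqref{star}.
\end{proof}

\begin{proposition}\label{bodd}
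If $b$ is odd, then $\TT$ is full.
\end{proposition}
\begin{proof}
Conditions \eqref{F} and \eqref{L} now give the following.
\begin{itemize}
\item The range of $A$ is $[0,n]$, and each of its elements has $x=0$ or $y=b-1$.
\item The range of $D$ is $[c-n,c]$, and each of its elements has $x=1$ or $y=1$.
\item On $B$ we have $x=0$ unless $z\in J$, and $y=1$ unless $z\in I$.
\item On $C$ we have $x=1$ unless $z\in I$, and $y=b-1$ unless $z\in J$.
\end{itemize}
Duality exchanges $A$ with $D$, and $B$ with $C$.

\smallskip

{\bf Step 1.} Suppose that the line $(0,1,*)$ is generated. We check that Lemma \ref{plane} applies to the plane $x=1$. An element of $D$ with $x\neq1$ has the form $(x,1,z)$. Together with $(0,1,z)$ it generates $(*,1,z)$.

An element of $C$ with $x\neq1$ has the form $(x,b-1,j)$ with $j\in I$. Either $A_j$ lies on $(*,b-1,j)$, or $A_j$ and $(0,1,j)$ generate $(0,*,j)$, which contains $(0,b-1,j)$. In both cases the line $(*,b-1,j)$ is generated. So $\TT$ is full.

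Dually, $\TT$ is full if $(1,b-1,*)$ is generated. Call $u\in B$ \emph{bad} if $(0,1,z(u))$ is not generated, and call $u\in C$ \emph{bad} if $(1,b-1,z(u))$ is not generated. By Remark \ref{lines}, it remains to show that $B$ and $C$ cannot both contain bad elements. A bad element has $z\in I\cup J$.

\smallskip

{\bf Step 2.} Let $B_j$ be bad with $z(B_j)=j\in I$. Then $(0,*,j)$ is not generated, so $x(A_j)\neq0$ and $y(A_j)=b-1$. The line $(*,b-1,j)$ is not generated either, since $(0,b-1,j)$ and $B_j$ would generate $(0,*,j)$. So $C_j$ is not on it, and $z(C_j)\neq j$. This gives $x(C_j)=1$, hence $x(A_j)=2$. We record
\begin{equation}\label{LB}
B_j=(0,y,j)\text{ with }y\neq1,\quad A_j=(2,b-1,j),\quad x(C_j)=1,\quad z(C_j)\neq j.
\end{equation}
Let $C_j$ be bad with $z(C_j)=j\in I$. In the same way, neither $(*,b-1,j)$ nor $(0,*,j)$ is generated, and we get
\begin{equation}\label{LC}
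\begin{gathered}
C_j=(-1,b-1,j),\quad A_j=(0,y,j)\text{ with }y\neq b-1,\\
y(B_j)=1,\quad z(B_j)\neq j.
\end{gathered}
\end{equation}
By duality, a bad $C_k$ with $z(C_k)=k\in J$ gives
\begin{equation}\label{HC}
D_k=(-1,1,k),\quad z(B_k)\neq k,
\end{equation}
and a bad $B_k$ with $z(B_k)=k\in J$ gives
\begin{equation}\label{HB}
B_k=(2,1,k),\quad y(C_k)=b-1,\quad z(C_k)\neq k.
\end{equation}

\smallskip

{\bf Step 3.} Up to duality, there are three combinations to exclude.

\smallskip

{\bf Case 1:} $B$ has a bad element at $z=j\in I$, and $C$ has one at $z=k\in I$. Since $x(A_j)=2$ and $x(A_k)=0$, we have $j\neq k$.

If $j<k$, then $z(C_j)=j+p$, so $C_k\prec C_j\prec A_j$. But $A_j-C_k=(3,0,j-k)$ violates \eqref{star}.

If $j>k$, then $C_j=(1,b-1,j-p)$ and $z(B_k)=k+p$. So $C_j\prec C_k\prec A_k$ and $B_j\prec B_k$. If $B_k\prec A_k$, then \eqref{star} forces $y(B_j)=y(A_k)-1=y(B_k)=1$, contrary to \eqref{LB}. Hence $A_k\prec B_k$. This gives $y(A_k)=0$, so $b\neq1$ by \eqref{LC}. Now both $C_j$ and $C_k$ precede $B_k$, and for both pairs \eqref{star} can only hold in the coordinate $x$. This is impossible, since $x(C_j)\neq x(C_k)$.

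\smallskip

{\bf Case 2:} $B$ has a bad element at $z=j\in I$, and $C$ has one at $z=k\in J$. By \eqref{LB} and \eqref{HC}, we have $z(C_j)\geq j+p$ and $z(B_k)\leq k-p$.

Let $u$ be the last element of $C$. Then $z(u)\geq j+p$ and $x(u)=1$, so $u\prec A_j$. Let $v$ be the first element of $B$. Then $z(v)\leq k-p$ and $x(v)=0$, so $D_k\prec v$. Finally, $A_j-D_k=(3,b-2,j-k)$ and $b\neq3$, so $A_j\prec D_k$.

Thus $u$ precedes all of $B$. The range of $B$ contains $j$, so it lies below $z(u)$, and $B_0$ equals $(0,1,0)$ or $(0,1,p)$. Now \eqref{star} gives $y(B_j)=y(u)+1=y(B_0)=1$, contrary to \eqref{LB}.

\smallskip

{\bf Case 3:} $C$ has a bad element at $z=j\in I$, and $B$ has one at $z=k\in J$. If $b=1$, then exchanging $x$ and $y$ turns this into Case 2. So let $b\neq1,3$. By \eqref{LC} and \eqref{HB}, the coordinate $y$ cannot give \eqref{star} between one of $B_j,B_k$ and one of $C_j,C_k$. Moreover, $z(B_j)\geq j+p$ and $z(C_k)\leq k-p$.

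Since $x(B_k)-x(C_j)=3$, we must have $k-j<p$ and $C_j\prec B_k$. Hence $C_k\prec C_j\prec B_k\prec B_j$. Each of the pairs $(C_k,B_k)$, $(C_j,B_j)$, $(C_k,B_j)$ differs by at least $p$ in $z$. They give $x(C_k)=1$, $x(B_j)=0$ and $x(B_j)=x(C_k)+1$ respectively, a contradiction.
\end{proof}

\begin{theorem}\label{main3}
For every $n\geq1$, every exceptional collection of $4(n+1)$ line bundles on $\PP^1\times\PP^1\times\PP^n$ is full.
\end{theorem}
\begin{proof}
Otherwise Lemma \ref{normal} yields a non-full collection to which one of Propositions \ref{btwo}, \ref{beven} and \ref{bodd} applies.
\end{proof}

\section{Comments}\label{comments}

The gap between the two parts of Theorem \ref{main2} is real. On $\PP^1\times\PP^1$, the pair $\OO,\OO(1,0)$ is a short cycle which does not generate. By Theorem \ref{main1}, a criterion that allows repeated degrees can only involve the cyclic orders and the pattern of repetitions. We do not know such a criterion beyond Corollary \ref{quadric}.

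\smallskip

Problem \ref{problem}(2) remains open for $(\PP^1)^4$, and for triple products with two factors of dimension at least two. Corollary \ref{finite} reduces each such variety to finitely many collections. The reduction in Lemma \ref{normal} has an analogue in these cases, but the analogues of \eqref{F} and \eqref{L} leave much more freedom, so a further idea seems to be needed.

\end{document}
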